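\documentclass[aps,prl,onecolumn,amsmath,amssymb,amsfonts,nofootinbib]{revtex4-1}
\usepackage{amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{corollary}[theorem]{Corollary}

\def\Tr{\textnormal{Tr}}
\def\Dist{\textnormal{Dist}}
\def\Gain{\textnormal{Gain}}
\def\E{\mathbb{E}}
\newcommand{\ip}[2]{\left\langle #1 , #2 \right\rangle_\alpha}

\begin{document}

\title{Sharp bounds on local randomness between mistrustful players}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
\noindent
Miller and Shi showed that if Alice and Bob beat the classical score of a
complete-support nonlocal game by $\delta$, then Bob cannot be sure of Alice's
output afterwards, even when told her input. Their lower bound on his error
probability decays at least quadratically with the number of Alice's inputs.
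We prove that his error probability is at least $\delta^2/(361\, \kappa \ln N)$,
where $N$ is the number of Alice's outputs and $\kappa$ measures how far the
input distribution is from a product ($\kappa = 1$ for independent inputs).
The number of inputs plays no role. We also construct games which show that
this bound is optimal up to a universal constant, simultaneously in $\delta$,
$N$ and $\kappa$.
\end{abstract}

\maketitle

\section{Introduction}

A Bell violation certifies that the players' outputs are unpredictable to an
outsider \cite{pam, RLWP}. Miller and Shi \cite{MS16, MS17} showed that it also
certifies \textit{local} randomness, which is unpredictable to the other player.
Suppose that after a game $G$ has been played, Bob learns Alice's input and uses
what remains of his quantum system to guess her output. If he fails with
probability $\epsilon$, and every input pair $(a,b)$ has probability
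$q(a,b) > 0$, then their theorem bounds the score $w$ in terms of the classical
value $\omega_c(G)$:
\begin{eqnarray}
\label{oldbound}
w - \omega_c(G) \; \leq \; C_G \sqrt{\epsilon}, \qquad
C_G \; = \; \frac{3}{2} \Big( \sum_{ab} \frac{q(b)}{q(a \mid b)} \Big)^{1/2}.
\end{eqnarray}
Here $C_G \geq \frac{3}{2} |\mathcal{A}|$, where $\mathcal{A}$ is Alice's input
alphabet. (For uniform inputs, an intermediate result of theirs gives the
constant $\frac{\sqrt{3}}{2}|\mathcal{A}|$.)

Local randomness has since been applied to certified deletion \cite{FM}, blind
randomness expansion \cite{GEAT} and position verification \cite{KKC}. Fu and
Miller \cite{FM} gave much better bounds for the CHSH and Magic Square games,
and Kon, Kaleoglu and Chakraborty \cite{KKC} extended the argument behind
(\ref{oldbound}) to more players. For general two-player games,
(\ref{oldbound}) is the best published bound that we know of.

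Does local randomness really fade as the number of inputs grows? With $n$-bit
inputs, (\ref{oldbound}) guarantees only $\epsilon = \Omega(4^{-n})$ for a
constant violation. The loss is built into its proof, in which Alice performs
all of her measurements one after another. We show that the loss can be removed,
and we determine what replaces it. Say that $q$ has \textit{distortion} at most
$\kappa$ if it lies between a product function and $\kappa$ times that function.
Independent inputs, and in particular uniform inputs, have distortion $1$.
The formal versions of the following statements are Theorems~\ref{mainthm}
and~\ref{optthm}.

\begin{theorem}[Informal]
\label{informalthm}
If Alice has $N$ outputs, the input distribution has distortion at most
$\kappa$, and Bob's guess fails with probability $\epsilon$, then
\begin{eqnarray}
\label{newbound}
w - \omega_c(G) & \leq & 19 \sqrt{\kappa \, \epsilon \ln N}.
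\end{eqnarray}
Conversely, for all $\epsilon$, $N$ and $\kappa$, some game and strategy with
these parameters achieve
$w - \omega_c(G) = \Omega ( \min \{ 1, \sqrt{\kappa \epsilon \ln N} \} )$.
\end{theorem}

For independent $n$-bit inputs, $\ell$-bit outputs and a violation $\delta$, the
guaranteed error thus improves from order $\delta^2 4^{-n}$ to order
$\delta^2/\ell$. If Alice outputs one bit, a single bound serves for all games
with independent inputs. The converse shows that the logarithm is needed: there
are games with uniform inputs and a constant violation in which Bob recovers
Alice's entire output with probability tending to $1$.

The proof has a quantum part and a classical part. We first replace Bob's
measurement by a version which restores his reduced state, so that it can be
repeated indefinitely on random inputs. The list of his inputs and outputs is
then a stationary sequence, and after $s$ rounds he can still guess Alice's
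output with error $O(s \epsilon)$ (Proposition~\ref{unionprop}). This list serves
as the shared randomness of a classical strategy, in which Alice answers by
forecasting its next entry. Her quantum output would be good advice for that
task, but she does not have it. We show that advice which is valid for $s$ rounds
can be stretched to $2s$ rounds at a cost of roughly $\epsilon \sqrt{s \ln N}$
per round. These costs grow geometrically, and at $s \approx 1/\epsilon$ the
advice can be dropped (Proposition~\ref{forecastprop}).

Several ingredients are borrowed. Using a sample of one player's answers as a
hidden variable is the method of Brand\~ao and Harrow \cite{BH} for games with
independent inputs. Their argument needs an exactly extendible correlation,
whereas our system degrades as it is measured. The repeatable measurement is
built from the Petz recovery map \cite{Petz}, and Proposition~\ref{pgmprop} is a
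form of the Barnum--Knill inequality \cite{BK}. Proposition~\ref{unionprop}
adapts the quantum union bound \cite{Gao, OMW, OV}. The forecaster in
Proposition~\ref{prodprop} is the Prod algorithm \cite{CMS} with a favored
expert \cite{EKMW, SNL}, and combining forecasters over dyadic blocks is familiar
from adaptive online learning \cite{DGS}. The optimal games use the
Mermin--Peres square \cite{Mermin, Peres} and the majority encoding of random
access codes \cite{ALMO}.

\paragraph*{Preliminaries.}

Our notation follows \cite{MS16}. Alice and Bob have finite input alphabets
$\mathcal{A}, \mathcal{B}$ and finite output alphabets $\mathcal{X}, \mathcal{Y}$,
and $N = |\mathcal{X}| \geq 2$. A \textit{game} $G = (q, H)$ consists of a
distribution $q$ on $\mathcal{A} \times \mathcal{B}$ and a scoring function
$H(a,b,x,y) \in [0,1]$. It has \textit{complete support} if $q$ is everywhere
positive. We write $q(a)$, $q(b)$, $q(b \mid a)$ and $q(a \mid b)$ for marginal
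and conditional probabilities.

A \textit{strategy}
$\Gamma = (D, E, \{ \{ R_a^x \}_x \}_a, \{ \{ S_b^y \}_y \}_b, \gamma)$
consists of finite-dimensional Hilbert spaces $D$ and $E$, POVMs $\{R_a^x\}_x$ on
$D$ and $\{S_b^y\}_y$ on $E$, and a density operator $\gamma$ on $D \otimes E$.
Its correlation and its score are
\begin{eqnarray}
p_{ab}^{xy} = \Tr [ (R_a^x \otimes S_b^y) \gamma ], \qquad
w = \sum_{abxy} q(a,b) H(a,b,x,y) \, p_{ab}^{xy}.
\end{eqnarray}
A correlation is \textit{classical} if it can be produced with shared randomness
alone, and $\omega_c(G)$ is the largest score of a classical correlation.

After the game, Bob holds one of the subnormalized states
\begin{eqnarray}
\rho_{ab}^{xy} & = & \sqrt{S_b^y} \; \Tr_D [ (R_a^x \otimes I) \gamma ] \, \sqrt{S_b^y}.
\end{eqnarray}
For positive semidefinite operators $\rho^x$, let $\Dist \{ \rho^x \}_x$ be the
maximum of $\sum_x \Tr [T^x \rho^x]$ over POVMs $\{T^x\}_x$. The
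\textit{guessing error} of $\Gamma$ is the quantity $\epsilon$ from
(\ref{oldbound}), defined by\footnote{Any other implementation of Bob's POVM
amounts to this one followed by a channel depending on $b$ and $y$, and so cannot
lower his error.}
\begin{eqnarray}
\epsilon_{ab} = 1 - \sum_y \Dist \{ \rho_{ab}^{xy} \}_x, \qquad
\epsilon_a = \sum_b q(b \mid a) \, \epsilon_{ab}, \qquad
\epsilon = \sum_a q(a) \, \epsilon_a.
\end{eqnarray}

\begin{definition}
The \textbf{distortion} of a complete-support distribution $q$ is the least
number $\kappa$ for which there are positive functions $\mu$ and $\nu$ with
\begin{eqnarray}
\label{distortion}
\mu(a) \nu(b) \; \leq \; q(a,b) \; \leq \; \kappa \, \mu(a) \nu(b)
\qquad \textit{for all } a, b.
\end{eqnarray}
\end{definition}

The distortion is $1$ exactly when $q$ is a product, and it never exceeds
$\max q / \min q$. By rescaling $\mu$, we always take $\nu$ to be a probability
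distribution. We write $d_{TV}$ for the total variation distance between the laws
of two random variables, and $Z_{i:j}$ for $(Z_i, \ldots, Z_j)$.

\paragraph*{Main result.}

We begin by constructing the repeatable measurement. Fix a strategy $\Gamma$ and
let
\begin{eqnarray}
\alpha = \Tr_E \gamma, \qquad
\alpha_b^y = \Tr_E [ (I \otimes S_b^y) \gamma ].
\end{eqnarray}
Then $\sum_y \alpha_b^y = \alpha$ and $p_{ab}^{xy} = \Tr [R_a^x \alpha_b^y]$.
Compressing Alice's POVMs to the support of $\alpha$ changes neither
$p_{ab}^{xy}$ nor $\rho_{ab}^{xy}$, so we assume that $\alpha$ is invertible.
Define
\begin{eqnarray}
\beta_a^x = \sqrt{\alpha} \, R_a^x \sqrt{\alpha}, \qquad
K_b^y = \sqrt{\alpha_b^y} \; \alpha^{-1/2}, \qquad
\Phi_b(V) = \sum_y K_b^y V (K_b^y)^*.
\end{eqnarray}
Since $\sum_y (K_b^y)^* K_b^y = I$, the operators $\{K_b^y\}_y$ describe a
measurement and $\Phi_b$ is a channel. Moreover,
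\begin{eqnarray}
\label{basicids}
\sum_x \beta_a^x = \alpha, \qquad
K_b^y \alpha (K_b^y)^* = \alpha_b^y, \qquad
\Phi_b(\alpha) = \alpha.
\end{eqnarray}
Up to a transpose, $\beta_a^x$ is the state that Alice's outcome leaves on a
purifying copy of $D$, and $\Phi_b$ is Bob's measurement on that copy followed by
a recovery map. Only the formulas above will be used.

\begin{proposition}
\label{pgmprop}
For all $a$ and $b$,
$\; \sum_x \Tr [ R_a^x \, \Phi_b ( \beta_a^x ) ] \geq 1 - 2 \epsilon_{ab}$.
\end{proposition}

\begin{proof}
We omit the subscripts $a$ and $b$ on operators. For each $y$, let
$\{T^{xy}\}_x$ be an optimal POVM for $\{\rho^{xy}\}_x$, and put
$\alpha^{xy} = \Tr_E [ (I \otimes \sqrt{S^y} T^{xy} \sqrt{S^y}) \gamma ]$.
These operators are positive semidefinite, they satisfy
$\sum_x \alpha^{xy} = \alpha^y$, and
$1 - \epsilon_{ab} = \sum_{xy} \Tr [R^x \alpha^{xy}]$. We can therefore write
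$\alpha^{xy} = \sqrt{\alpha^y} M^{xy} \sqrt{\alpha^y}$ with $M^{xy} \geq 0$ and
$\sum_x M^{xy} \leq I$.

The form $(U,V)_y = \Tr [ U^* \sqrt{\alpha^y} V \sqrt{\alpha^y} ]$ is Hermitian
and positive semidefinite, being the Hilbert--Schmidt inner product of
$(\alpha^y)^{1/4} U (\alpha^y)^{1/4}$ and $(\alpha^y)^{1/4} V (\alpha^y)^{1/4}$.
By the Cauchy--Schwarz inequality,
\begin{eqnarray}
(1 - \epsilon_{ab})^2 \; = \; \Big( \sum_{xy} (R^x, M^{xy})_y \Big)^2
\; \leq \; \sum_{xy} (R^x, R^x)_y \cdot \sum_{xy} (M^{xy}, M^{xy})_y .
\end{eqnarray}
The first factor is $\sum_x \Tr [R^x \Phi_b(\beta^x)]$. Since $M^{xy} \leq I$,
the second is at most $\sum_{xy} \Tr \, \alpha^{xy} = 1$.
\end{proof}

The next proposition says that under repetition the errors simply add, with no
square root.

\begin{proposition}
\label{unionprop}
For every $a$ and every sequence $b_1, \ldots, b_t$ with $t \geq 1$,
\begin{eqnarray}
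\sum_x \Tr \left[ R_a^x \; \Phi_{b_t} \circ \cdots \circ \Phi_{b_1} (\beta_a^x) \right]
& \geq & 1 - 4 \sum_{i=1}^t \epsilon_{a b_i}.
\end{eqnarray}
\end{proposition}

\begin{proof}
Give the operators on $D$ the inner product
$\ip{U}{V} = \Tr [U^* \alpha^{-1/2} V \alpha^{-1/2}]$. Note that
$\ip{\beta_a^x}{V} = \Tr [R_a^x V]$. If $U = \sqrt{\alpha} U_0 \sqrt{\alpha}$ and
$V = \sqrt{\alpha} V_0 \sqrt{\alpha}$, then
\begin{eqnarray}
\ip{U}{\Phi_b(V)} & = & \sum_y \Tr \left[ U_0^* \sqrt{\alpha_b^y} \, V_0 \sqrt{\alpha_b^y} \right].
\end{eqnarray}
Hence $\Phi_b$ is self-adjoint and positive semidefinite for this inner product.
Its eigenvalues are at most $1$, because a channel cannot increase the trace
norm. Thus $0 \leq \Phi_b^2 \leq \Phi_b \leq I$.

Let $\Phi_b$ act componentwise on $\mathcal{X}$-tuples of operators, with the
direct sum inner product. Let $v = v_0 = (\beta_a^x)_x$ and
$v_i = \Phi_{b_i} v_{i-1}$. The quantity to be bounded is the real number
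$\ip{v}{v_t}$. Put $e_i = \ip{v}{(I - \Phi_{b_i}) v} \geq 0$ and
$\Delta = \|v\|^2 - \ip{v}{v_t}$. Then
\begin{eqnarray}
0 \; \leq \; \sum_i \ip{v_{i-1}}{(I - \Phi_{b_i}) v_{i-1}}
\; \leq \; \sum_i \left( \|v_{i-1}\|^2 - \|v_i\|^2 \right)
\; = \; 2 \Delta - \|v - v_t\|^2 \; \leq \; 2 \Delta.
\end{eqnarray}
Applying the Cauchy--Schwarz inequality to the forms given by $I - \Phi_{b_i}$,
we get
\begin{eqnarray}
\Delta \; = \; \sum_i \ip{v}{(I - \Phi_{b_i}) v_{i-1}}
\; \leq \; \Big( \sum_i e_i \Big)^{1/2} (2 \Delta)^{1/2},
\end{eqnarray}
and so $\Delta \leq 2 \sum_i e_i$. Finally,
$\|v\|^2 = \sum_x \Tr [R_a^x \beta_a^x] \leq 1$, and Proposition~\ref{pgmprop}
says that $1 - \|v\|^2 + e_i \leq 2 \epsilon_{a b_i}$. Therefore
\begin{eqnarray}
1 - \ip{v}{v_t} \; = \; 1 - \|v\|^2 + \Delta
\; \leq \; 2 \sum_i \left( 1 - \|v\|^2 + e_i \right)
\; \leq \; 4 \sum_i \epsilon_{a b_i},
\end{eqnarray}
as claimed.
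\end{proof}

We turn to the classical part of the argument.

\begin{definition}
Fix a finite set $\mathcal{Z}$ and a function
$g \colon \mathcal{X} \times \mathcal{Z} \to [0,1]$. A \textbf{forecaster of
length $s$} is a rule $F$ which, for each $i \leq s$, maps
$z_{1:i-1} \in \mathcal{Z}^{i-1}$ to a distribution on $\mathcal{X}$. Its gain at
step $i$ is the mean of $g(x, z_i)$ under that distribution, and
$\Gain(F, z_{1:s})$ is the sum of these gains.
\end{definition}

We use one standard fact \cite[Theorem 2.2]{CL}. Given $N$ forecasters $F^u$ of
length $T$, exponential weighting produces a forecaster $F$ such that, for all
$u$ and all $z \in \mathcal{Z}^T$,
\begin{eqnarray}
\label{hedge}
\Gain(F, z) & \geq & \Gain(F^u, z) - \sqrt{(T/2) \ln N}.
\end{eqnarray}
We also need a variant for the case where we have a hint $u$ about which
forecaster to follow, and the hint is wrong with probability at most $\delta$.
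What matters is that the expected loss is proportional to $\delta$ rather than
$\sqrt{\delta}$.

\begin{proposition}
\label{prodprop}
Let $\{F^u\}_{u \in \mathcal{X}}$ be forecasters of length $s$, and let
$0 < \delta \leq 1$. There are forecasters
$\{\widetilde{F}^u\}_{u \in \mathcal{X}}$ of length $s$ and numbers
$c_0, c_1 \geq 0$ with $c_0 + \delta c_1 \leq 2 \delta \sqrt{s \ln (eN/\delta)}$,
such that for all $u, u'$ and all $z \in \mathcal{Z}^s$,
\begin{eqnarray}
\Gain(\widetilde{F}^u, z) & \geq & \Gain(F^{u'}, z) - c_0 - c_1 \mathbf{1}[u \neq u'].
\end{eqnarray}
\end{proposition}

\begin{proof}
Let $L = \ln(eN/\delta)$. If $s < 4L$, take $\widetilde{F}^u = F^u$, $c_0 = 0$
and $c_1 = s \leq 2 \sqrt{sL}$.

Otherwise let $\eta = \sqrt{L/s} \leq 1/2$, and fix $u$. Let
$d_i(u') \in [-1,1]$ be the gain of $F^{u'}$ at step $i$ minus that of $F^u$.
At step $i$, the forecaster $\widetilde{F}^u$ uses a mixture. It gives weight $1$
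to $F^u$, gives a further weight
$(\delta/N) \prod_{j < i} (1 + \eta d_j(u'))$ to each $F^{u'}$, and normalizes.
Let $W_i$ be the total weight after step $i$, and let $\widetilde{d}_i$ be the
gain of $\widetilde{F}^u$ at step $i$ minus that of $F^u$. Then
$W_0 = 1 + \delta$ and $W_i = W_{i-1} (1 + \eta \widetilde{d}_i)$, so
\begin{eqnarray}
\eta \sum_i \widetilde{d}_i & \geq & \ln W_s - \delta.
\end{eqnarray}
For $u' = u$ we use $\ln W_s \geq 0$. For $u' \neq u$ we use the inequality
$\ln(1+\xi) \geq \xi - \xi^2$, valid for $\xi \geq -1/2$, to get
\begin{eqnarray}
\ln W_s & \geq & \ln (\delta/N) + \eta \sum_i d_i(u') - \eta^2 s.
\end{eqnarray}
The claim follows with $c_0 = \delta/\eta$ and
$c_1 = \ln(N/\delta)/\eta + \eta s$, for which
$c_0 + \delta c_1 = \delta (L/\eta + \eta s) = 2 \delta \sqrt{sL}$.
\end{proof}

In the next proposition, $U_s$ should be thought of as advice attached to a block
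of $s$ steps. The advice may depend on the whole block, and the variables $U_s$
for different $s$ need not have a joint distribution.

\begin{proposition}
\label{forecastprop}
Let $Z_1, Z_2, \ldots$ be a random sequence in $\mathcal{Z}$. For each
$s \geq 1$, let $U_s$ be an $\mathcal{X}$-valued random variable jointly
distributed with $Z_{1:s}$. Suppose that for some $\theta > 0$ and all $s$,
\begin{enumerate}
\item[(i)] $(Z_{s+1:2s}, U_{2s})$ has the same law as $(Z_{1:s}, U_s)$, and
\item[(ii)] $d_{TV} \big( (Z_{1:s}, U_{2s}), \, (Z_{1:s}, U_s) \big) \leq s \theta$.
\end{enumerate}
Then there is a forecaster $F$, of some length $T \geq 1$ and using no advice,
such that
\begin{eqnarray}
\frac{1}{T} \, \E \, \Gain(F, Z_{1:T}) & \geq & \E \, g(U_1, Z_1) - 5.4 \sqrt{\theta \ln N}.
\end{eqnarray}
\end{proposition}

\begin{proof}
If $\theta > 1/4$, the right side is negative. Otherwise let $T$ be the power of
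$2$ with $1/8 < T \theta \leq 1/4$. For $s = 1, 2, 4, \ldots, T$ we construct
forecasters $\{F_s^u\}_{u \in \mathcal{X}}$ of length $s$, and we track
\begin{eqnarray}
h_s & = & \frac{1}{s} \, \E \, \Gain(F_s^{U_s}, Z_{1:s}).
\end{eqnarray}
Let $F_1^u$ output $u$, so that $h_1 = \E \, g(U_1, Z_1)$. Given $\{F_s^u\}_u$
with $s < T$, apply Proposition~\ref{prodprop} with $\delta = \delta_s := s\theta$
to obtain $\{\widetilde{F}_s^u\}_u$. Let $F_{2s}^u$ run $\widetilde{F}_s^u$ on the
first $s$ steps, and then run $F_s^u$ afresh on the last $s$ steps.

By (i), the expected gain of $F_{2s}^{U_{2s}}$ on the second half is exactly
$s h_s$. For the first half, note that the two laws in (ii) have the same
marginal on $Z_{1:s}$. Coupling them optimally for each value of $Z_{1:s}$ gives
a triple $(Z_{1:s}, U, U')$ in which $(Z_{1:s}, U)$ has the first law,
$(Z_{1:s}, U')$ has the second, and $\Pr[U \neq U'] \leq \delta_s$.
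Proposition~\ref{prodprop} holds for every sequence $z$, so it can be averaged
over this coupling. The expected gain on the first half is therefore at least
$s h_s - c_0 - \delta_s c_1$. Adding the two halves and dividing by $2s$,
\begin{eqnarray}
h_{2s} & \geq & h_s - \sqrt{\theta} \cdot \sqrt{\delta_s \ln (eN/\delta_s)}.
\end{eqnarray}

For $s = T/2^j$ we have $\delta_s \leq 2^{-j-2}$. The function
$\delta \ln(eN/\delta)$ is increasing on $(0,1]$, and
$\ln (eN 2^{j+2}) \leq (j + 4.45) \ln N$ because $N \geq 2$. Hence
\begin{eqnarray}
\frac{h_1 - h_T}{\sqrt{\theta \ln N}} \; \leq \;
\frac{1}{2} \sum_{j \geq 1} 2^{-j/2} \sqrt{j + 4.45}
\; \leq \; \frac{1 + \sqrt{2}}{2} \sqrt{2 + \sqrt{2} + 4.45} \; < \; 3.4.
\end{eqnarray}
The middle step is Jensen's inequality: the weights $2^{-j/2}$ sum to
$1 + \sqrt{2}$, and the weighted mean of $j$ is $2 + \sqrt{2}$.

Finally, combine the forecasters $F_T^u$ into one forecaster $F$ by
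(\ref{hedge}). That inequality holds for all $u$ and $z$, so the mean gain of $F$
per step is at least
$h_T - \sqrt{\ln N/(2T)} \geq h_T - 2 \sqrt{\theta \ln N}$.
\end{proof}

We can now prove the upper bound in Theorem~\ref{informalthm}.

\begin{theorem}
\label{mainthm}
Let $G = (q,H)$ be a complete-support game whose input distribution has
distortion $\kappa$. If a strategy $\Gamma$ has score $w$ and guessing error
$\epsilon$, then
\begin{eqnarray}
w - \omega_c(G) & \leq & 19 \sqrt{\kappa \, \epsilon \ln |\mathcal{X}|}.
\end{eqnarray}
\end{theorem}

\begin{proof}
Take $\mu$ and $\nu$ as in (\ref{distortion}). Prepare a system in the state
$\alpha$. In each round $t = 1, 2, \ldots$, draw $b_t$ independently from $\nu$,
apply the measurement $\{K_{b_t}^y\}_y$, and call the outcome $y_t$. We call the
sequence of pairs $(b_t, y_t)$ the \textit{record}. Its law does not involve
Alice's input.

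\textit{Step 1: marking rounds.} Fix $a$. Using fresh coins, mark round $t$ with
probability $q(a,b_t)/(\kappa \mu(a) \nu(b_t)) \leq 1$. Rounds are then marked
independently with probability
\begin{eqnarray}
\pi_a & = & q(a)/(\kappa \mu(a)),
\end{eqnarray}
and the input of a marked round has distribution $q(\cdot \mid a)$. (For a
product distribution, every round is marked.) Let $\tau_s$ be the time of the
$s$th mark, and let $Z_s = (b_{\tau_s}, y_{\tau_s})$. Define $U_s$ by stopping
the experiment after round $\tau_s$ and measuring the system with $\{R_a^x\}_x$.

\textit{Step 2: checking the hypotheses of Proposition~\ref{forecastprop}.}
Condition on the inputs and marks up to any given time, and average over the
outcomes. By (\ref{basicids}), the system is then in the state $\alpha$. Later
inputs and marks are independent of the past. The experiment that follows round
$\tau_s$ is thus a copy of the original one. This shows that $(Z_i)_i$ is
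stationary and that (i) holds. For the same reason, the system enters the first
marked round in the state $\alpha$, and so
\begin{eqnarray}
\label{truelaw}
\Pr [ Z_1 = (b,y), \, U_1 = x ] \; = \; q(b \mid a) \Tr [R_a^x \alpha_b^y]
\; = \; q(b \mid a) \, p_{ab}^{xy}.
\end{eqnarray}

To check (ii), prepare the initial state as the mixture
$\alpha = \sum_x \beta_a^x$, and let $X$ be the label of the term that is used.
This does not change the law of $(Z_{1:s}, U_s)$. Apply
Proposition~\ref{unionprop} conditionally on the inputs and marks, and then use
Wald's identity with $\E \, \tau_s = s/\pi_a$:
\begin{eqnarray}
\Pr [U_s \neq X] \; \leq \; 4 \, \E \sum_{t \leq \tau_s} \epsilon_{a b_t}
\; = \; \frac{4 s \kappa}{q(a)} \sum_b \mu(a) \nu(b) \, \epsilon_{ab}
\; \leq \; 4 s \kappa \epsilon_a.
\end{eqnarray}
The law of $(Z_{1:s}, X)$ is the same whether we stop at $\tau_s$ or at
$\tau_{2s}$. It is within $4 s \kappa \epsilon_a$ of the law of $(Z_{1:s}, U_s)$,
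and within $8 s \kappa \epsilon_a$ of the law of $(Z_{1:s}, U_{2s})$. Hence (ii)
holds for any $\theta_a > 12 \kappa \epsilon_a$.

Now take $g(x, (b,y)) = H(a,b,x,y)$. By (\ref{truelaw}), $\E \, g(U_1, Z_1)$ is
the score $w_a$ of $\Gamma$ conditioned on $a$. Let $F_a$ be the forecaster given
by Proposition~\ref{forecastprop}, and run it afresh on consecutive blocks of
$Z_1, Z_2, \ldots$. Let $g_i \in [0,1]$ be its gain on $Z_i$. By stationarity,
\begin{eqnarray}
\label{longrun}
\lim_{n \to \infty} \frac{1}{n} \sum_{i \leq n} \E \, g_i
& \geq & w_a - 5.4 \sqrt{\theta_a \ln N}.
\end{eqnarray}

\textit{Step 3: the classical strategy.} For each $t \geq 1$, consider the
following strategy. The players share a sample of the first $t-1$ entries of the
record. On input $a$, Alice marks these entries as in Step~1, feeds the marked
ones to $F_a$ in consecutive blocks, and draws $x$ from the next forecast. On
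input $b$, Bob outputs $y$ with probability $\Tr [K_b^y \sigma (K_b^y)^*]$, where
$\sigma$ is the state of the system conditioned on the shared entries. He can
compute $\sigma$ from those entries, so the strategy is classical. If $f_{t,a}$
is its score conditioned on $a$, then
\begin{eqnarray}
\label{classicalbound}
\sum_a q(a) f_{t,a} & \leq & \omega_c(G).
\end{eqnarray}

In the experiment of Step~1, round $t$ has input $b$ and is marked with
probability $\pi_a \, q(b \mid a)$, independently of the past. Its outcome then
follows Bob's rule above. Counting unmarked rounds as zero, the expected gain of
the forecaster in round $t$ is therefore $\pi_a f_{t,a}$. Let $n_M$ be the number
of marks in the first $M$ rounds. It is binomial, so
$\E | n_M - \pi_a M | \leq \sqrt{M}$, and
\begin{eqnarray}
\pi_a \sum_{t \leq M} f_{t,a} \; = \; \E \sum_{i \leq n_M} g_i
\; \geq \; \sum_{i \leq \pi_a M} \E \, g_i - \sqrt{M} - 1.
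\end{eqnarray}
Divide by $\pi_a M$, average over $a$, and let $M \to \infty$. By (\ref{longrun})
and (\ref{classicalbound}),
\begin{eqnarray}
\omega_c(G) & \geq & w - 5.4 \sum_a q(a) \sqrt{\theta_a \ln N}.
\end{eqnarray}
Let each $\theta_a$ decrease to $12 \kappa \epsilon_a$. The theorem follows from
the concavity of the square root and $5.4 \sqrt{12} < 19$.
\end{proof}

\begin{corollary}
\label{distcor}
Under the same hypotheses, there is a classical correlation $\overline{p}$ with
\begin{eqnarray}
\frac{1}{2} \sum_{abxy} q(a,b) \left| p_{ab}^{xy} - \overline{p}_{ab}^{xy} \right|
& \leq & 19 \sqrt{\kappa \, \epsilon \ln |\mathcal{X}|}.
\end{eqnarray}
\end{corollary}

\begin{proof}
Neither $\kappa$ nor $\epsilon$ depends on $H$. Theorem~\ref{mainthm} thus bounds
$\max_H \min_{\overline{p}} \sum q H (p - \overline{p})$, where $H$ ranges over
all scoring functions and $\overline{p}$ over all classical correlations. Both
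sets are compact and convex, so the minimax theorem lets us exchange the two
operations. For fixed $\overline{p}$, the maximum over $H$ is the left side above.
\end{proof}

\paragraph*{Optimality.}

We now build games in which Alice's and Bob's measurements overlap on a constant
fraction of input pairs, but fail to commute only rarely.

\begin{theorem}
\label{optthm}
Let $\ell \geq 1$ be an integer, and let $\kappa \geq 1$ and
$0 < \epsilon \leq 1$. There is a complete-support game $G$ with
$|\mathcal{X}| = 2^\ell$ and distortion at most $\kappa$, and a strategy with
guessing error at most $\epsilon$, whose score satisfies
\begin{eqnarray}
w - \omega_c(G) & \geq & \frac{1}{306} \min \left\{ 1, \sqrt{\kappa \, \epsilon \, \ell} \right\}.
\end{eqnarray}
For $\kappa = 1$ the input distribution is uniform.
\end{theorem}

\begin{proof}
Let $\mathcal{I}$ be the set of cells of a $3 \times 3$ grid, and call its three
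rows and three columns \textit{contexts}. Put $\chi_j = -1$ if $j$ is the last
column, and $\chi_j = 1$ for the other contexts. No assignment of signs to the
cells has product $\chi_j$ on every context $j$. However, there are
$\pm 1$-valued observables $\{O_i\}_{i \in \mathcal{I}}$ on $\mathbb{C}^4$ such
that those in each context $j$ commute and have product $\chi_j I$
\cite{Mermin, Peres}.

Let $k$ be the least odd integer with $k \geq 2/(\kappa \epsilon \ell)$, and let
$m = \ell k$. Partition $\mathbb{Z}_m$ into blocks $B_1, \ldots, B_\ell$ of size
$k$. Call the elements $c$ of $\mathbb{Z}_m^{\mathcal{I}}$ \textit{sites}. A
\textit{line in direction $i$} is a set of $m$ sites obtained by fixing every
coordinate except $c_i$.

\textit{The game.} Alice's input is a triple $(i, L, \sigma)$, where $i$ is a
cell, $L$ is a line in direction $i$, and
$\sigma \in \{\pm 1\}^{\mathbb{Z}_m}$. She outputs $x \in \{\pm 1\}^\ell$. Bob's
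input is a pair $(j,t)$, where $j$ is a context and $t \in \mathbb{Z}_m$. It
specifies the hyperplane
\begin{eqnarray}
P_{j,t} & = & \Big\{ c \; : \; \sum_{i' \in j} c_{i'} = t \Big\}.
\end{eqnarray}
For each $c \in P_{j,t}$ he outputs a triple $y_c \in \{\pm 1\}^j$ with product
$\chi_j$. (He has $4^{m^8}$ possible outputs for each input, and we identify them
with a fixed alphabet.)

Call an input pair \textit{matched} if $i \in j$. In that case $L$ meets
$P_{j,t}$ in exactly one site $c$. Let $B_r$ be the block containing $c_i$. The
players score $1$ if $x_r = \sigma_{c_i} y_c(i)$, and $0$ otherwise. Unmatched
pairs always score $0$. For an unmatched pair, $L$ is contained in $P_{j,t}$ for
one value of $t$ and is disjoint from it for all others.

Let $q$ be proportional to $1$ on matched pairs and to $1/\kappa$ on unmatched
pairs. Its distortion is at most $\kappa$. Each cell lies in two of the six
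contexts, so the inputs are matched with probability
$\kappa/(\kappa+2) \geq 1/3$. Given that they are matched, Alice's input is
uniform, $j$ is uniform among the two contexts containing $i$, and $c$ is uniform
on $L$, independently of $j$. Define the \textit{bias} of a strategy to be the
mean of $x_r \sigma_{c_i} y_c(i)$ given that the inputs are matched. The score is
then
\begin{eqnarray}
\label{biastoscore}
\frac{\kappa}{\kappa + 2} \cdot \frac{1 + \textnormal{bias}}{2}.
\end{eqnarray}

\textit{A random walk estimate.} Let $\Sigma_n$ be a sum of $n$ independent
uniform signs. Put $\phi(n) = \E |\Sigma_n|$ and
$\lambda = \Pr [\Sigma_{k-1} = 0]$. The bound
$\binom{2n}{n} 4^{-n} \geq 1/(2 \sqrt{n})$ for $n \geq 1$ gives
$\lambda \geq 1/\sqrt{2k}$, and this also holds when $k = 1$. Since $k$ is odd,
each of $k$ uniform signs has correlation $\lambda$ with their majority, and
$\phi(k) = k \lambda$. Next, $\phi(n+1) - \phi(n) = \Pr [\Sigma_n = 0]$, which is
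at least $\lambda$ for even $n \leq k-1$. At least half of the integers
$n, \ldots, k-1$ are even, so
\begin{eqnarray}
\label{walk}
\phi(n) \; \leq \; \phi(k) - \frac{k-n}{2} \lambda \; = \; \frac{k+n}{2} \lambda
\qquad (0 \leq n \leq k).
\end{eqnarray}

\textit{The quantum strategy.} The players share a maximally entangled state of
$\mathbb{C}^4 \otimes \mathbb{C}^4$ at every site. Alice measures $O_i$ at each
site of $L$, obtaining $o_n$ at the site with $c_i = n$. She lets $x_r$ be the
majority of the signs $\sigma_n o_n$ with $n \in B_r$. Bob measures the
transposes $O_{i'}^{\top}$, for $i' \in j$, at each site of $P_{j,t}$, and he
outputs the results. On matched inputs, $y_c(i) = o_{c_i}$. The signs
$\sigma_n o_n$ are independent and uniform, so the bias is $\lambda$.

To guess $x$, Bob measures $O_i^{\top}$ at each site of $L$ and applies Alice's
rule. His earlier measurement was projective. He therefore obtains Alice's
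outcome at every site that he had not touched, and also at the common site of a
matched pair. He can fail only if the pair is unmatched and
$L \subseteq P_{j,t}$. This event has probability
\begin{eqnarray}
\label{badevent}
\frac{2}{\kappa + 2} \cdot \frac{1}{m} \; \leq \; \frac{2}{\kappa \ell k} \; \leq \; \epsilon.
\end{eqnarray}

\textit{The classical value.} It suffices to consider deterministic strategies.
For each site $c$ and context $j$, exactly one hyperplane $P_{j,t}$ contains $c$,
and Bob's answer to it includes a triple $y_c^j$. Let $z_c(i) \in \{-1, 0, 1\}$
be the average of $y_c^j(i)$ over the two contexts containing $i$. At each site
$c$ some cell has $z_c(i) = 0$, since otherwise the six triples would form a
single assignment with all products correct.

Write $c(n)$ for the site of $L$ whose $i$th coordinate is $n$. Conditioned on
Alice's input $(i, L, \sigma)$, the bias is
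\begin{eqnarray}
\frac{1}{m} \sum_r x_r \sum_{n \in B_r} \sigma_n z_{c(n)}(i)
& \leq & \frac{1}{m} \sum_r \Big| \sum_{n \in B_r} \sigma_n z_{c(n)}(i) \Big|.
\end{eqnarray}
The mean of the right side over $\sigma$ is $\frac{1}{m} \sum_r \phi(k_r)$, where
$k_r$ is the number of $n \in B_r$ with $z_{c(n)}(i) \neq 0$. The average of
$k_r$ over $i$, $L$ and $r$ is at most $8k/9$. By (\ref{walk}), the bias of a
classical strategy is thus at most $\frac{17}{18} \lambda$.

By (\ref{biastoscore}), we conclude that
\begin{eqnarray}
\label{gap}
w - \omega_c(G) \; \geq \; \frac{1}{3} \cdot \frac{1}{2} \cdot \frac{\lambda}{18}
\; \geq \; \frac{1}{108 \sqrt{2k}}.
\end{eqnarray}
Since $k \leq 2/(\kappa \epsilon \ell) + 2 \leq 4/\min\{1, \kappa \epsilon \ell\}$
and $108 \sqrt{8} < 306$, the theorem follows.
\end{proof}

For a general number $N$ of outputs, take $\ell = \lfloor \log_2 N \rfloor$ and
let the extra outputs score $0$. This gives the converse in
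Theorem~\ref{informalthm}.

\section{Discussion}

Let $\Omega^*(\epsilon, \ell, \kappa)$ be the supremum of $w - \omega_c(G)$ over
all games in which Alice outputs $\ell$ bits and the distortion is at most
$\kappa$, and over all strategies with guessing error at most $\epsilon$. Since
$19 \sqrt{\ln 2} < 16$, Theorems~\ref{mainthm} and~\ref{optthm} give
\begin{eqnarray}
\frac{1}{306} \min \left\{ 1, \sqrt{\kappa \epsilon \ell} \right\}
\; \leq \; \Omega^*(\epsilon, \ell, \kappa) \; \leq \;
16 \min \left\{ 1, \sqrt{\kappa \epsilon \ell} \right\}.
\end{eqnarray}
The factor $\kappa$ addresses a question raised in \cite{MS16, MS17}, about what
happens to local randomness without complete support. As the rare input pairs
lose weight, the guaranteed error falls in proportion to $1/\kappa$, and in the
worst case this decay really occurs.

These bounds are sharp over classes of games, and an individual game may obey a
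stronger one. We have also not optimized the constants. In particular,
(\ref{oldbound}) can be better than (\ref{newbound}) when Alice has few inputs
compared with $\sqrt{\kappa \ln N}$, and the bounds of \cite{FM} remain the right
tool for CHSH and Magic Square.

Theorem~\ref{mainthm} can be restated in terms of entropy. Let $A, B, X, Y$ be
the inputs and outputs, and let $E$ be Bob's system after the game. If
$w - \omega_c(G) = \delta > 0$, then
\begin{eqnarray}
H(X \mid ABYE) \; \geq \; H_{\min}(X \mid ABYE) \; = \; -\log_2 (1 - \epsilon)
\; \geq \; \frac{\delta^2}{361 \, \kappa \ln N}.
\end{eqnarray}
In the strategies of Theorem~\ref{optthm}, Bob can determine $X$ except on the
event in (\ref{badevent}), and the inputs tell him whether that event occurred.
Hence $H(X \mid ABYE) \leq 2/(\kappa k)$, which is $O(\delta^2/\kappa)$ by
(\ref{gap}). So for fixed $N$, the order $\delta^2/\kappa$ is optimal for the von
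Neumann entropy as well. Our examples do not show that the factor $\ln N$ is
needed for that entropy, because Bob loses many bits on the rare occasions when
he fails. A natural next question is whether
$H(X \mid ABYE) = \Omega(\delta^2)$ holds for all games with independent inputs,
with no dependence on any alphabet. This entropy governs the rate of blind
randomness expansion \cite{GEAT}, so such a bound would be useful there.

\end{document}
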